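\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\id}{{\rm id}}
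\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\spa}{{\rm span}\,}

\begin{document}

\title[The CCR property on Banach spaces]{A direct proof of the CCR property for Banach space representations of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{reflexive Banach space; nilpotent Lie group; nuclear operator}
\subjclass[2020]{Primary 22E25; Secondary 22E27, 47B10}

\begin{abstract}
We give a short, self-contained proof of a theorem of Belti\c t\u a, Belti\c t\u a and Gal\'e: in a uniformly bounded irreducible representation of a nilpotent Lie group on a Banach space, Schwartz functions act by nuclear operators, and the CCR property holds if the space is reflexive.
The proof is one induction on the dimension of the group, driven by the Fourier inversion formula. It uses neither Ludwig's classification theorem nor any result on unitary representations.
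We also show that, on an arbitrary Banach space, the CCR property of such a representation is equivalent to strong continuity of its dual.
\end{abstract}

\maketitle

\section{Introduction}

A basic fact of harmonic analysis on a nilpotent Lie group $G$ is that, for every unitary irreducible representation $\pi\colon G\to\Bc(\Hc)$, the norm-closure of $\pi(L^1(G))$ is the algebra of compact operators on~$\Hc$. (See \cite{Di59}, \cite{Ki62}, and \cite{CG90}.)
I.~Belti\c t\u a, D.~Belti\c t\u a and J.E.~Gal\'e extended this fact in \cite[Th.~2.10]{BBG18} to uniformly bounded irreducible representations on a Banach space~$\Zc$.
They showed that Schwartz functions on $G$ act by nuclear operators and that, for reflexive $\Zc$, the sets $\pi(L^1(G))$ and $\{\text{finite-rank operators}\}$ have the same norm-closure.
The purpose of this paper is to prove their theorem in full by elementary means (Theorem~\ref{main}).
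As a complement, we determine the closure of $\pi(L^1(G))$ without assuming reflexivity (Theorem~\ref{nonrefl}).

The proof in \cite{BBG18} goes through Hilbert spaces.
Ludwig's classification of the topologically irreducible representations of the Schwartz algebra \cite{Lu90} identifies the smooth vectors of $\pi$ with those of a unitary irreducible representation.
Howe's description of the image of that algebra in a unitary irreducible representation \cite{Ho77} then supplies rank-one operators, and results of \cite{Po72} and \cite{BB10} complete the transfer.

Our method is to work with the smooth vectors of $\pi$ itself.
We need to know only two things about them: they form a space isomorphic to $\Sc(\RR^n)$, and some Schwartz function acts on them with rank one.
Both follow from a single induction (Theorem~\ref{structure}), whose step rests on the explicit integral~\eqref{T}.
By Fourier inversion, this integral splits off one variable from the space of smooth vectors.
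The same integral converges in the regular representation on $\Sc(G)$, and so it also carries a rank-one operator from a subgroup up to~$G$.
No coadjoint orbits, integral kernels, or topological tensor products occur.
Besides routine facts on smooth vectors and vector-valued integrals, we use only the polynomial form of the group law, the structure of distributions supported at a point, and the nuclearity of $\Sc(\RR^n)$.

The statements in Section~\ref{sect2} are known, and our contribution there lies in the proof.
Induction through a Heisenberg pair goes back to Dixmier and Kirillov, and averaging Weyl operators to obtain a projection goes back to von Neumann \cite{vN31}.
The closest earlier work, along with \cite{Lu90}, is du Cloux's theory of tempered representations \cite{dC89}, \cite{dC91}, whose setting we adopt.
In particular, Lemma~\ref{SvN} is a form of the smooth Stone--von Neumann theorem, which is deduced from du Cloux's results in \cite[Prop.~3.1]{Su12} and generalized by means of his imprimitivity systems in \cite{GGS22}.
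None of these results is assumed below.

\subsection*{Notation}
Throughout, $G$ is a connected, simply connected, nilpotent Lie group with Lie algebra $\gg$ and Haar measure $\de g$.
We identify the Schwartz space $\Sc(G)$ with $\Sc(\gg)$ through the exponential map, and put $|g|:=1+\Vert\log g\Vert$ for a fixed norm on~$\gg$.
We also fix test functions $f_k\ge0$ on $G$ with integral~$1$, whose supports shrink to the unit element.

Representation spaces are complex.
A representation is \emph{irreducible} if its space is nonzero and has no nontrivial closed invariant subspace.
For a Fr\'echet space $\Ec$, we write $\Sc(\RR,\Ec)$ for the space of $\Ec$-valued Schwartz functions.
The Fourier transform is continuous on it, and is normalized by
$$
\widehat H(t)=\frac1{2\pi}\int_\RR\ee^{-\ie st}H(s)\,\de s,\qquad
H(x)=\int_\RR\ee^{\ie tx}\widehat H(t)\,\de t.
$$
By convention, $\Sc(\RR^0)=\CC$.

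\section{CCR property via tempered modules}\label{sect2}

For a Banach space $\Zc$, let $\Kc(\Zc)$ be the norm-closure of the finite-rank operators in $\Bc(\Zc)$.
Let $\pi\colon G\to\Bc(\Zc)$ be a strongly continuous representation with $\sup_g\Vert\pi(g)\Vert<\infty$.
The operators $\pi(f):=\int_Gf(g)\pi(g)\,\de g$ depend norm-continuously on $f\in L^1(G)$.
Following \cite{BBG18}, we say that $\pi$ has the \emph{CCR property} if $\overline{\pi(L^1(G))}=\Kc(\Zc)$.

The induction takes place in the following class of representations.

\begin{definition}
A \emph{tempered $G$-module} is a representation $\pi$ of $G$ on a Fr\'echet space $\Ec$ such that all the maps $g\mapsto\pi(g)v$ are smooth and, for each continuous seminorm $p$, there are an integer $N\geq0$ and a continuous seminorm $p'$ with
\begin{equation}\label{temp}
(\forall g\in G)(\forall v\in\Ec)\quad p(\pi(g)v)\le|g|^Np'(v).
\end{equation}
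\end{definition}

In such a module, the operators $\de\pi(X)$, $X\in\gg$, are continuous by the Banach--Steinhaus theorem.
By \eqref{temp}, the integral $\pi(f)v$ converges in $\Ec$ and is continuous in $f\in\Sc(G)$ and $v\in\Ec$. Moreover, $\pi(f_k)v\to v$.
Restrictions to closed connected subgroups and quotients by closed invariant subspaces are again tempered.

\begin{example}\label{regular}
The left regular representation $(\lambda(g)f)(x)=f(g^{-1}x)$ makes $\Sc(G)$ a tempered module.
This follows from the chain rule, since multiplication and inversion are polynomial in exponential coordinates.
If $(\pi,\Ec)$ is tempered and $v\in\Ec$, then the continuous map $\Sc(G)\to\Ec$, $f\mapsto\pi(f)v$, intertwines $\lambda$ with~$\pi$.
\end{example}

For a Banach space representation, let $\Zc_\infty$ be the space of vectors with smooth orbit maps.
It is a Fr\'echet space for the seminorms $\Vert\de\pi(u)v\Vert$, where $u$ runs over the enveloping algebra of~$\gg$.
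The next lemma is standard (cf.\ \cite{Po72}).

\begin{lemma}\label{smooth}
Let $\pi\colon G\to\Bc(\Zc)$ be strongly continuous, uniformly bounded, and irreducible.
Then $\Zc_\infty$ is an irreducible tempered module, it is dense in~$\Zc$, and $\pi(f)\colon\Zc\to\Zc_\infty$ is continuous for every $f\in\Sc(G)$.
\end{lemma}

\begin{proof}
One has $\de\pi(u)\pi(g)v=\pi(g)\de\pi(\Ad(g^{-1})u)v$.
Here $\Ad(g^{-1})u$ stays in a finite-dimensional space and is polynomial in $\log g$, so $\Zc_\infty$ is tempered.
Differentiating $\pi(g)\pi(f)=\pi(\lambda(g)f)$ shows that $\pi(f)\Zc\subseteq\Zc_\infty$ and that $\de\pi(u)\pi(f)=\pi(\de\lambda(u)f)$ is bounded.
This gives the continuity, and density follows from $\pi(f_k)x\to x$.

A nonzero closed invariant subspace $\Fc\subseteq\Zc_\infty$ is dense in $\Zc$ and satisfies $\pi(f_k)\Fc\subseteq\Fc$.
Hence $\pi(f_k)\Zc\subseteq\Fc$ by the continuity just proved.
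Letting $k\to\infty$, we obtain $\Fc=\Zc_\infty$.
\end{proof}

We will need the following version of Schur's lemma.

\begin{lemma}\label{Schur}
Let $(\pi,\Ec)$ be an irreducible tempered module and $Y\in\gg$.
If the operators $V(t):=\pi(\exp tY)$ commute with $\pi(G)$, then they are scalars.
\end{lemma}

\begin{proof}
A nonzero continuous operator commuting with $\pi(G)$ has dense range, so a product of such operators is nonzero.
The operators $A_\theta:=\int\widehat\theta(t)V(t)\,\de t$, for $\theta\in\Sc(\RR)$, commute with $\pi(G)$ and satisfy $A_\theta A_{\theta'}=A_{\theta\theta'}$.
If $\theta$ and $\theta'$ have disjoint supports, one of $A_\theta$ and $A_{\theta'}$ therefore vanishes.
Thus the distribution $\theta\mapsto A_\theta$ is supported in a single point $\mu\in\RR$.

Fix a nonzero continuous linear functional $\xi$ on~$\Ec$.
By \eqref{temp}, the function $t\mapsto\xi(V(t)v)$ is $O(|t|^N)$ at infinity, with $N$ independent of~$v$.
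Its Fourier transform $\theta\mapsto\xi(A_\theta v)$ is supported in $\{\mu\}$, so this function is $\ee^{\ie\mu t}$ times a polynomial of degree at most~$N$.
Applying $(\de/\de t-\ie\mu)^{N+1}$ at $t=0$ gives $\xi\circ(\de\pi(Y)-\ie\mu)^{N+1}=0$.
Hence $\de\pi(Y)-\ie\mu$ does not have dense range.
As it commutes with $\pi(G)$, it is zero, and $V(t)=\ee^{\ie\mu t}\id$.
\end{proof}

We now introduce the integral on which the proof is based.

\begin{definition}\label{defT}
Fix $X,Y\in\gg$ and $\varphi_0\in\Sc(\RR)$ with $\varphi_0(0)=1$.
In a tempered module $(\pi,\Ec)$, put $U(s):=\pi(\exp sX)$ and $V(t):=\pi(\exp tY)$.
For $F\in\Sc(\RR,\Ec)$, let $(UF)(s):=U(s)F(s)$.
Since $(UF)'=U(\de\pi(X)F+F')$, the estimate \eqref{temp} shows that $F\mapsto UF$ is a continuous operator on $\Sc(\RR,\Ec)$.
By \eqref{temp} again,
\begin{equation}\label{T}
TF:=\int_\RR V(t)\,\widehat{UF}(t)\,\de t
\end{equation}
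defines a continuous linear map $T\colon\Sc(\RR,\Ec)\to\Ec$.
Finally, define $P_\pi\colon\Ec\to\Ec$ by $P_\pi v:=T(\varphi_0(\cdot)v)$.
\end{definition}

No relation between $X$ and $Y$ has been assumed so far.
Thus $P_\pi$ is defined in every tempered module, and $AP_\tau=P_\pi A$ for every continuous linear map $A$ intertwining tempered modules $\tau$ and~$\pi$.

\begin{lemma}\label{SvN}
In the setting of Definition~\ref{defT}, assume that
\begin{equation}\label{Weyl}
(\forall s,t\in\RR)\quad V(t)U(s)=\ee^{\ie st}U(s)V(t).
\end{equation}
Let $q\colon\Ec\to\Ec_0$ be the quotient map by the closed span of $\{V(t)v-v\mid t\in\RR,\ v\in\Ec\}$.
Then the following assertions hold:
\begin{enumerate}[{\rm(i)}]
\item The formula $\widetilde v(x):=qU(-x)v$ defines a topological isomorphism $v\mapsto\widetilde v$ of $\Ec$ onto $\Sc(\RR,\Ec_0)$.
\item One has $P_\pi=Lq$ for a continuous linear map $L\colon\Ec_0\to\Ec$ with $qL=\id$.
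\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Weyl} and $qV(t)=q$, we have
\begin{equation}\label{cov}
qU(-x)V(t)=\ee^{\ie tx}qU(-x).
\end{equation}
Hence $v\mapsto\widetilde v$ turns $\de\pi(Y)$ into multiplication by $\ie x$, and it clearly turns $\de\pi(X)$ into $-\de/\de x$.
So $x^j\widetilde v^{(k)}=\widetilde{D_{jk}v}$ for continuous operators $D_{jk}$ on~$\Ec$.
For a continuous seminorm $p$ on $\Ec_0$, \eqref{temp} now gives
$$
p\bigl(x^j\widetilde v^{(k)}(x)\bigr)\le(1+|x|)^Np'(D_{jk}v),
$$
with $N$ independent of $j$ and~$k$.
Thus $v\mapsto\widetilde v$ maps $\Ec$ continuously into $\Sc(\RR,\Ec_0)$.
Next, \eqref{cov} and Fourier inversion give, for $F\in\Sc(\RR,\Ec)$,
\begin{equation}\label{key}
\widetilde{TF}(x)=qU(-x)\int_\RR\ee^{\ie tx}\,\widehat{UF}(t)\,\de t=qU(-x)U(x)F(x)=qF(x).
\end{equation}

For $\varphi\in\Sc(\RR)$, put $U_\varphi:=\frac1{2\pi}\int\varphi(s)U(s)\,\de s$.
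When $F=\varphi(\cdot)v$, the integrand in \eqref{T} equals $U_\varphi V(t)v$ by \eqref{Weyl}.
This function of $t$ is therefore rapidly decreasing, and
\begin{equation}\label{average}
T(\varphi(\cdot)v)=\int_\RR U_\varphi V(t)v\,\de t.
\end{equation}
The integral does not change if $v$ is replaced by $V(r)v$, so it vanishes for $v\in\Ker q$.
In particular, $P_\pi=Lq$ with $L$ continuous.
Taking $x=0$ in \eqref{key} gives $qP_\pi=q$, that is, $qL=\id$.
This proves~(ii).

By (ii) and \eqref{key}, the map $F\mapsto T(L\circ F)$ on $\Sc(\RR,\Ec_0)$ is a continuous right inverse of $v\mapsto\widetilde v$.
It remains to check injectivity.
If $\widetilde v=0$, then $U(x)v\in\Ker q$ for every $x\in\RR$, hence
$$
0=\int_\RR U_\varphi V(t)U(x)v\,\de t=U(x)\int_\RR\ee^{\ie tx}U_\varphi V(t)v\,\de t.
$$
So the Fourier transform of $t\mapsto U_\varphi V(t)v$ vanishes, and in particular $U_\varphi v=0$.
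As $\varphi$ is arbitrary, $v=0$.
\end{proof}

\begin{theorem}\label{structure}
If $(\pi,\Ec)$ is an irreducible tempered $G$-module, then $\Ec$ is topologically isomorphic to $\Sc(\RR^n)$ for some $n\ge0$, and $\pi(\Sc(G))$ contains an operator of rank one.
\end{theorem}

\begin{proof}
We use induction on $\dim G$.
Let $K$ be the closed normal subgroup of the elements of $G$ that act by scalars.
These scalars have modulus one, because \eqref{temp} bounds their $m$-th powers polynomially in $m\in\ZZ$.
If $K=G$, as happens when $\dim G=0$, then $\dim\Ec=1$ and both assertions are clear.

Otherwise, the Lie algebra $\kg$ of $K$ is a proper ideal of $\gg$.
By nilpotency, there is $Y\in\gg\setminus\kg$ with $[\gg,Y]\subseteq\kg$.
Then $\exp\RR Y$ is central modulo $K$, so the commutator of $V(t):=\pi(\exp tY)$ and $\pi(g)$ is a scalar of modulus one.
This scalar is smooth and multiplicative in each of $t$ and~$g$, hence
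$$
V(t)\pi(g)=\ee^{\ie t\ell(g)}\pi(g)V(t)
$$
for a smooth homomorphism $\ell\colon G\to\RR$.
Since $Y\notin\kg$, Lemma~\ref{Schur} shows that $\ell\ne0$.
Choose $X\in\gg$ with $\ell(\exp sX)=s$.
Then \eqref{Weyl} holds, so Lemma~\ref{SvN} applies.
Moreover, $\ell\circ\exp$ is linear, so $G_0:=\Ker\ell$ is connected and simply connected, of codimension one, and $G=G_0\exp\RR X$.

As $\pi(G_0)$ commutes with $V(\RR)$, the formula $\sigma(h)q=q\pi(h)$ defines a tempered $G_0$-module $(\sigma,\Ec_0)$.
It is nonzero by Lemma~\ref{SvN}(i).
If $\Fc\subseteq\Ec_0$ is closed and $G_0$-invariant, then
$$
\{v\in\Ec\mid q\pi(G)v\subseteq\Fc\}=\{v\in\Ec\mid\widetilde v\in\Sc(\RR,\Fc)\}
$$
is closed and $G$-invariant, hence equal to $\{0\}$ or~$\Ec$.
By Lemma~\ref{SvN}(i) again, $\Fc=\{0\}$ or $\Fc=\Ec_0$.
Thus $\sigma$ is irreducible.

The induction hypothesis gives $\Ec_0\simeq\Sc(\RR^n)$, hence
$$
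\Ec\simeq\Sc(\RR,\Sc(\RR^n))=\Sc(\RR^{n+1}).
$$
It also gives $b\in\Sc(G_0)$ such that $\sigma(b)$ has rank one.
Write $\pi(b)$ and $\lambda(b)$ for the corresponding integrals over $G_0$.
By Lemma~\ref{SvN}(ii), the operator $P_\pi\pi(b)=L\sigma(b)q$ has rank one, and so does $P_\pi\pi(b)\pi(f_k)$ for large~$k$.
Finally, the intertwining maps of Example~\ref{regular} give
$$
P_\pi\pi(b)\pi(f_k)=\pi\bigl(P_\lambda\lambda(b)f_k\bigr),
$$
and $P_\lambda\lambda(b)f_k\in\Sc(G)$.
\end{proof}

We can now prove \cite[Th.~2.10]{BBG18}.

\begin{theorem}\label{main}
Let $\pi$ be a strongly continuous, uniformly bounded, irreducible representation of the nilpotent Lie group $G$ on a Banach space~$\Zc$.
\begin{enumerate}[{\rm(i)}]
\item The operator $\pi(f)$ is nuclear for every $f\in\Sc(G)$, and $\pi(L^1(G))\subseteq\Kc(\Zc)$.
\item If $\Zc$ is reflexive, then some norm-dense subspace of $\Kc(\Zc)$ lies in $\pi(\Sc(G))$, and $\pi$ has the CCR property.
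\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{smooth}, Theorem~\ref{structure} applies to $\Zc_\infty$.

(i) For $f\in\Sc(G)$, the operator $\pi(f)$ factors continuously as
$$
\Zc\longrightarrow\Zc_\infty\simeq\Sc(\RR^n)\longrightarrow\Zc.
$$
Every continuous linear map from $\Sc(\RR^n)$ into a Banach space is nuclear, since $\Sc(\RR^n)$ is a nuclear space \cite[Ch.~50--51]{Tr67}.
Hence $\pi(f)$ is nuclear, and in particular belongs to $\Kc(\Zc)$.
The second assertion follows because $\Sc(G)$ is dense in $L^1(G)$.

(ii) Choose $f\in\Sc(G)$ such that $\pi(f)$ has rank one on $\Zc_\infty$.
By density, $\pi(f)=\xi(\cdot)x$ on $\Zc$, with $0\ne x\in\Zc$ and $0\ne\xi\in\Zc^*$.
Put
$$
\Xc:=\spa\{\pi(g)x\mid g\in G\},\qquad\Yc:=\spa\{\xi\circ\pi(h)\mid h\in G\}.
$$
As $\Sc(G)$ is invariant under left and right translations, $\pi(\Sc(G))$ contains all the operators $\pi(g)\pi(f)\pi(h)$. Therefore
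\begin{equation}\label{tensor}
\spa\{\eta(\cdot)y\mid\eta\in\Yc,\ y\in\Xc\}\subseteq\pi(\Sc(G)).
\end{equation}
By irreducibility, $\Xc$ is dense in $\Zc$.
The common kernel of the functionals in $\Yc$ is a proper closed invariant subspace, so it is $\{0\}$.
If $\Zc$ is reflexive, the Hahn--Banach theorem then shows that $\Yc$ is norm-dense in~$\Zc^*$.
So the left-hand side of \eqref{tensor} is dense in $\Kc(\Zc)$.
Together with (i), this gives the CCR property.
\end{proof}

\begin{remark}
The argument for (i) and \eqref{tensor} does not use reflexivity.
The assertions about $\Sc(G)$ also remain true, with the same proof, if uniform boundedness is weakened to an estimate $\Vert\pi(g)\Vert\le C|g|^N$.
\end{remark}

\section{CCR on non-reflexive Banach spaces}

The proof of Theorem~\ref{main} is complete.
We add a short result showing which condition can replace reflexivity in it.
Let $\Theta$ be the closed subspace of those $\eta\in\Zc^*$ for which $g\mapsto\eta\circ\pi(g)$ is norm-continuous.
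As in \cite[Sect.~3]{BBG18}, let $\Kc_\Theta(\Zc)$ be the closed span of the operators $\eta(\cdot)y$ with $\eta\in\Theta$ and $y\in\Zc$.

\begin{theorem}\label{nonrefl}
In the setting of Theorem~\ref{main}, with $\Zc$ arbitrary, one has $\overline{\pi(L^1(G))}=\Kc_\Theta(\Zc)$.
In particular, $\pi$ has the CCR property if and only if $\Theta=\Zc^*$.
\end{theorem}

\begin{proof}
Right translation is continuous on $L^1(G)$, so $\pi(f)^*\Zc^*\subseteq\Theta$ for all $f\in L^1(G)$.
Hence $R\pi(f_k)\in\Kc_\Theta(\Zc)$ for every $R\in\Kc(\Zc)$.
By Theorem~\ref{main}(i), it follows that $\pi(f)=\lim_k\pi(f)\pi(f_k)\in\Kc_\Theta(\Zc)$.

For the opposite inclusion, by \eqref{tensor} it suffices to show that $\Theta\subseteq\overline\Yc$.
We have $\Yc\subseteq\Theta$ by \eqref{tensor} and the preceding paragraph.
So for $\eta\in\Yc$ the integral $\pi(f_k)^*\eta=\int f_k(g)\,\eta\circ\pi(g)\,\de g$ converges in norm and lies in $\overline\Yc$.
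Let $\gamma\in\Zc^{**}$ annihilate $\overline\Yc$.
The element $\pi(f_k)^{**}\gamma$ belongs to $\Zc$, because $\pi(f_k)$ is compact, and it is annihilated by $\Yc$.
It is therefore zero.
For $\eta\in\Theta$ we conclude that $\gamma(\eta)=\lim_k\gamma(\pi(f_k)^*\eta)=0$, and the Hahn--Banach theorem gives $\Theta\subseteq\overline\Yc$.

Finally, every $R\in\Kc_\Theta(\Zc)$ satisfies $R^*\Zc^*\subseteq\Theta$.
So $\Kc_\Theta(\Zc)$ contains all rank-one operators exactly when $\Theta=\Zc^*$.
\end{proof}

\begin{remark}
Let the Heisenberg group act on $L^1(\RR)$ by translations and modulations.
The constant function $1\in L^\infty(\RR)$ is not in $\Theta$, since $\sup_x|\ee^{\ie tx}-1|=2$ for $t\neq0$.
This accounts for the simplest of the counterexamples in \cite[Th.~3.3]{BBG18}.
\end{remark}

\end{document}
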